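\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\Oh}{\mathcal O}
\newcommand{\eff}{\mathsf{eff}}
\newcommand{\up}{\mathsf u}
\newcommand{\dn}{\mathsf d}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Tunneling for the Robin Laplacian in smooth domains of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the semiclassical Robin Laplacian in a smooth domain of $\R^d$ with compact boundary. We prove that the distances from the ground state energy to the low-lying eigenvalues, however small they are, agree up to a relative error $\Oh(h)$ with those of a Schr\"odinger operator on the boundary, which is explicit modulo a potential of size $h^{5/2}$. This requires neither symmetry nor non-degeneracy. As a consequence, the tunneling theorem of Helffer, Kachmar and Raymond extends to all dimensions and to degenerate wells. In the plane we compute the second term of their asymptotics, and we show that their statement becomes false if either the symmetry or the non-degeneracy assumption is simply deleted.
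\end{abstract}
\maketitle

\section{Introduction}

A strongly attractive Robin condition confines the low energy states to the boundary, and then to the points of largest mean curvature. When there are several such points, the lowest eigenvalues can be exponentially close to each other. The usual reductions to the boundary have additive errors of polynomial size and do not see this tunneling effect. The purpose of this paper is to give a reduction whose error is relative.

\subsection{The operator and its effective Hamiltonians}
Let $\Omega\subset\R^d$, $d\geq2$, be a connected open set, bounded or not, with compact $\mathcal C^\infty$ boundary and outward normal $\nu$. For $h>0$, let $\mathcal L_h=-h^2\Delta$ be the operator associated with the form
\[H^1(\Omega)\ni u\mapsto h^2\int_\Omega|\nabla u|^2dx-h^{3/2}\int_{\partial\Omega}u^2ds\,.\]
Its min-max values are denoted by $\mu_n(h)$; the negative ones are eigenvalues. Let $K=d\nu$ be the shape operator, equal to the identity for the unit ball, and set
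\[\kappa=\tr K\,,\qquad |K|^2=\tr K^2\,,\qquad v=\kappa_{\max}-\kappa\,.\]

\begin{assumption}\label{ass.1}
All the maxima of $\kappa$ lie on the same connected component $\Gamma$ of $\partial\Omega$.
\end{assumption}

This assumption is in force throughout. It is empty if $\partial\Omega$ is connected. On $L^2(\Gamma)$ we consider
\begin{equation}\label{eq.M}
\mathcal M_h^{\eff}=-h-h^2\Delta_\Gamma-h^{3/2}\kappa\,,\qquad
\mathcal M_h=\mathcal M_h^{\eff}-\frac{h^2}{2}|K|^2-h^{5/2}\dv(K\nabla\,\cdot\,)\,.
\end{equation}
For an operator $Q$ with eigenvalues $\lambda_1(Q)\leq\lambda_2(Q)\leq\dots$, we write
\[\gap_n(Q)=\lambda_n(Q)-\lambda_1(Q)\,.\]
We fix $\epsilon_0\in(0,1)$ and let $\mathcal N_h=\{n\geq2:\mu_n(h)\leq-\epsilon_0h\}$. If $\partial\Omega\neq\Gamma$, we replace the threshold $-\epsilon_0h$ by $-h-\kappa_*h^{3/2}$, where $\kappa_*$ is fixed and $\max_{\partial\Omega\setminus\Gamma}\kappa<\kappa_*<\kappa_{\max}$. Every fixed $n\geq2$ belongs to $\mathcal N_h$ when $h$ is small \cite[Corollary 1.4]{PP}.

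\subsection{Known results}
Pankrashkin and Popoff \cite{PP} proved that $\mu_n(h)=\lambda_n(\mathcal M^\eff_h)+\Oh(h^2)$ for fixed $n$. Kachmar, Keraval and Raymond \cite{KKR} made this uniform below $-\epsilon_0h$, at the price of a factor $1+\Oh(h^{1/2})$ in the kinetic energy. Finer planar expansions, in which the term $-h^2\kappa^2/2$ is already present, are given in \cite{HK1,HK2}. At the exponentially small scale, the reference result is the following one.

\begin{theorem}[Helffer--Kachmar--Raymond \cite{HKR}]\label{th.HKR}
Assume that $d=2$, that $\Omega$ is symmetric with respect to an axis, and that $\kappa$ has exactly two maxima, which are off the axis and non-degenerate. Then
\begin{equation}\label{eq.HKR}
\mu_2(h)-\mu_1(h)\underset{h\to0}{\sim}\gap_2(\mathcal M^\eff_h)\,.
\end{equation}
\end{theorem}

The proof uses WKB constructions and the interaction matrix of Helffer and Sj\"ostrand \cite{HS}. Related results concern corners \cite{HP} and the magnetic Neumann Laplacian \cite{BHR}. We are not aware of an earlier version of \eqref{eq.HKR} for $d\geq3$ or for degenerate maxima.

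\subsection{Statement of the results}
All the estimates below hold as $h\to0$, uniformly with respect to $n\in\mathcal N_h$. The main theorem needs no further assumption.

\begin{theorem}\label{th.main}
There is a function $r_h\in\mathcal C^\infty(\Gamma)$, invariant under all the isometries of $\Omega$, such that $\|r_h\|_\infty=\Oh(h^{5/2})$, $\mu_1(h)=\lambda_1(\mathcal M_h+r_h)$ and
\[\mu_n(h)-\mu_1(h)=\big(1+\Oh(h)\big)\gap_n(\mathcal M_h+r_h)\,.\]
\end{theorem}

The function $r_h$ can be deleted when wells that are not related by a symmetry do not resonate. Let $G$ be a group of isometries of $\Omega$, and let $\mathsf g_j(h)$ be $\gap_j$ of the restriction of $\mathcal M_h$ to the $G$-invariant functions. (If only the constants are invariant, we set $\mathsf g_j=\infty$ for $j\geq2$.)

\begin{theorem}\label{th.nonres}
Fix $N\geq2$ and assume that $\varepsilon_h:=h+h^{5/2}/\mathsf g_2(h)+h^{9/4}/\mathsf g_N(h)$ tends to $0$. Then
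\[\mu_n(h)-\mu_1(h)=\big(1+\Oh(\varepsilon_h)\big)\gap_n(\mathcal M_h)\,.\]
\end{theorem}

The hypothesis is a polynomial lower bound in the symmetric sector, whereas the conclusion covers the exponentially small gaps. For example, suppose that $\{v=0\}$ consists of the disjoint closures of finitely many smooth connected domains of $\Gamma$, permuted transitively by $G$. Then $h^{-2}\mathsf g_2$ converges to a positive gap of the Dirichlet realization of $-\Delta_\Gamma-\frac12|K|^2$ on one of them, and $\varepsilon_h=\Oh(h^{1/4})$ with $N=2$.

For point wells of finite order, the simpler operator $\mathcal M_h^\eff$ is enough.

\begin{theorem}\label{th.points}
Assume that $Z=\{v=0\}$ is finite, that the isometries of $\Omega$ act transitively on $Z$, and that $c\dist(\cdot,Z)^m\leq v\leq C\dist(\cdot,Z)^m$ for some even integer $m\geq2$ and some $c,C>0$. Then
\[\mu_n(h)-\mu_1(h)=\big(1+\Oh(h^{\frac1{m+2}})\big)\gap_n(\mathcal M^\eff_h)\,.\]
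\end{theorem}

Theorem \ref{th.HKR} is contained in the case $d=m=n=2$. Nothing is assumed about the Agmon geodesics between the wells. The tunneling formulas known for Schr\"odinger operators \cite{HS,Si2,MR} therefore carry over to $\mathcal L_h$ as soon as they apply to $\mathcal M_h^\eff$.

In the plane we can allow infinitely flat maxima and circular arcs, and we find the next term.

\begin{assumption}\label{ass.2}
The domain is planar and symmetric with respect to an axis. We parametrize $\Gamma$ by the arc-length $s\in\R/2L\mathbb Z$, so that the symmetry is $s\mapsto-s$.
\begin{enumerate}[\rm i)]
\item The zero set of $v$ in $[0,L]$ is $[a,b]$, with $0<a\leq b<L$.
\item For some $\eta>0$, $v$ is monotone on $[a-\eta,a]$ and on $[b,b+\eta]$.
\end{enumerate}
\end{assumption}

To the two arcs joining the wells we attach the numbers
\[\mathsf S_\up=2\int_0^av^{1/2},\qquad\mathsf S_\dn=2\int_b^Lv^{1/2},\qquad
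\mathsf T_\up=2\int_0^av^{3/2},\qquad\mathsf T_\dn=2\int_b^Lv^{3/2}.\]

\begin{theorem}\label{th.plane}
Under Assumption \ref{ass.2}, we have $\mu_n(h)-\mu_1(h)=(1+\Oh(h^{1/4}))\gap_n(\mathcal M_h^\eff)$ and
\[\frac{\mu_2(h)-\mu_1(h)}{\gap_2(\mathcal M_h^\eff)}=1-\frac{h^{1/4}}4\big(\mathsf p_h\mathsf T_\up+(1-\mathsf p_h)\mathsf T_\dn\big)+\Oh(h^{1/2})\,.\]
Here $\mathsf p_h=\int_a^L\psi^{-2}\big/\int_0^L\psi^{-2}\in(0,1)$, where $\psi$ is the ground state of $\mathcal M^\eff_h$. If $\mathsf S_\up<\mathsf S_\dn$, then $\mathsf p_h=1+\Oh(h^\infty)$.
\end{theorem}

Thus the relative error in Theorem \ref{th.HKR} is always exactly of order $h^{1/4}$, and the exponent in Theorem \ref{th.points} is optimal for $m=2$.

One might hope that \eqref{eq.HKR} holds for every smooth domain with connected boundary. It does not.

\begin{theorem}\label{th.counter}
There are smooth, bounded, strictly convex planar domains whose curvature has exactly two global maxima, with either of the following properties.
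\begin{enumerate}[\rm i)]
\item The maxima are non-degenerate, $\gap_2(\mathcal M_h^\eff)=\Oh(h^\infty)$, and $\mu_2(h)-\mu_1(h)\sim\frac34h^{11/4}$.
\item The maxima are exchanged by an axial symmetry of the domain and, along a sequence $h_j\to0$,
\[\mu_2(h_j)-\mu_1(h_j)=\Oh(h_j^\infty)\gap_2(\mathcal M_{h_j}^\eff)\,.\]
\end{enumerate}
\end{theorem}

Our results concern distances to $\mu_1(h)$. They do not give the exponentially small splittings inside excited clusters, nor the tunneling between different components of $\partial\Omega$.

\subsection{Plan of the paper and ideas of the proofs}
Spectral gaps depend only on the ground state, and they change little when it is multiplied by a function close to $1$. This comparison principle is taken from Kirsch and Simon \cite{KS}, and the use of the ground state process in tunneling goes back to \cite{JMS}. Our task is to control the Robin ground state multiplicatively, including where it is exponentially small.
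\begin{enumerate}[-]
\item In Section \ref{s.tube}, we restrict the problem to a tubular neighborhood of $\Gamma$.
\item In Section \ref{s.harnack}, we prove the key estimate, a Harnack inequality at the tangential scale $h^{1/4}$.
\item In Section \ref{s.exact}, we show that the boundary trace of the ground state solves an effective equation, and we prove Theorem \ref{th.main}.
\item In Section \ref{s.stab}, we study the stability of ground states under invariant perturbations, and we prove Theorems \ref{th.nonres} and \ref{th.points}.
\item Sections \ref{s.plane} and \ref{s.counter} contain the proofs of Theorems \ref{th.plane} and \ref{th.counter}.
\end{enumerate}

\section{The problem in a tubular neighborhood}\label{s.tube}

\subsection{Notation and ground state representation}
All functions are real valued, and $\nabla$, $\dv$ act on $\Gamma$ unless the integration is over a subset of $\Omega$. We set $\alpha=h^{-1/2}$, $\hbar=h^{1/4}=\alpha^{-1/2}$, $E_n=h^{-2}\mu_n(h)$ and
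\[P^\eff=-\Delta_\Gamma+\alpha v\,,\qquad P=-\dv(1+\alpha^{-1}K)\nabla+\alpha v-\tfrac12|K|^2\,.\]
These are $h^{-2}\mathcal M_h^\eff$ and $h^{-2}\mathcal M_h$, shifted by $\alpha^2+\alpha\kappa_{\max}$.

Consider an operator
\begin{equation}\label{eq.Q}
Q=-\dv A\nabla+V\,,\qquad A\in\{1,\,1+\alpha^{-1}K\}\,,\qquad V\in\mathcal C^\infty(\Gamma)\,,\quad\|V\|_\infty=\Oh(\alpha)\,.
\end{equation}
A positive eigenfunction $\psi$ is necessarily the ground state; let $\lambda$ be its eigenvalue. Then $\gap_n(Q)$ is the $n$-th min-max value of
\begin{equation}\label{eq.gs}
\xi\mapsto\int_\Gamma\langle A\nabla\xi,\nabla\xi\rangle\psi^2\Big/\int_\Gamma\xi^2\psi^2\,.
\end{equation}
Hence, if $\log\psi$ changes by at most $\varepsilon$, each $\log\gap_n(Q)$, $n\geq2$, changes by at most $4\varepsilon$.

We use the classical Harnack inequality in the following form \cite[Theorems 9.20 and 9.22]{GT}. A nonnegative solution $u$ of a uniformly elliptic equation in the ball $B_3$, with bounded coefficients and right-hand side $F$, satisfies $\sup_{B_2}u\leq C(\inf_{B_2}u+\|F\|_\infty)$. Together with interior gradient estimates and a rescaling, it gives, for $\varrho$ smaller than a constant,
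\begin{equation}\label{eq.grad}
|V-\lambda|\leq\varrho^{-2}\ \text{ on }B(s,\varrho)\quad\Longrightarrow\quad|\nabla\log\psi(s)|\leq C/\varrho\,.
\end{equation}
In particular $|\nabla\log\psi|\leq C/\hbar$ everywhere. By \eqref{eq.gs} and the Poincar\'e inequality on $\Gamma$,
\begin{equation}\label{eq.lowgap}
\gap_2(Q)\geq e^{-C/\hbar}\,.
\end{equation}

\subsection{Spectral reduction}
Let $\delta>0$ be small and independent of $h$. On $\mathcal V=\{x\in\Omega:\dist(x,\partial\Omega)<\delta\}$ we use the coordinates $x=s-t\nu(s)$. With
\[J=\det(1-tK)\,,\qquad\kappa_t=-\partial_t\log J\,,\qquad\Delta_t=J^{-1}\dv\big(J(1-tK)^{-2}\nabla\,\cdot\,\big)\,,\]
we have $dx=J\,ds\,dt$ and $\Delta=\partial_t^2-\kappa_t\partial_t+\Delta_t$. Consider on $H^1(\mathcal V)$ the form
\[q^\delta(u)=\int_{\mathcal V}|\nabla u|^2dx-\alpha\int_{\{t=0\}}u^2ds+\alpha\int_{\{t=\delta\}}u^2J\,ds\,.\]
The last term is chosen so that an integration by parts in $t$ gives
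\begin{equation}\label{eq.conj}
q^\delta(e^{-\alpha t}f)=\int_{\mathcal V}\big(|\nabla f|^2-(\alpha^2+\alpha\kappa_t)f^2\big)e^{-2\alpha t}dx\,.
\end{equation}
Let $E_n^\delta$ be the eigenvalues of $q^\delta$ on the component of $\mathcal V$ adjacent to $\Gamma$.

\begin{lemma}\label{l.tube}
There is $c>0$ such that $E_n-E_n^\delta=\Oh(e^{-c\alpha})$ for $n\in\mathcal N_h\cup\{1\}$.
\end{lemma}
\begin{proof}
Let $E_n^{\rm N}$ and $E_n^{\rm D}$ be the eigenvalues in $\mathcal V$ with the Neumann and the Dirichlet condition on $\{t=\delta\}$. Since $E_n<0$, the interval $[E_n^{\rm N},E_n^{\rm D}]$ contains $E_n$ and the $n$-th eigenvalue of $q^\delta$.

Let $u$ be a normalized eigenfunction of the Neumann problem with eigenvalue $E\leq-\epsilon_0\alpha^2$, and let $\chi=e^{\sqrt{\epsilon_0}\,\alpha t/2}-1$. Testing the equation against $\chi^2u$, we get
\[\|\nabla(\chi u)\|^2-E\|\chi u\|^2=\|\chi'u\|^2\leq\tfrac12\epsilon_0\alpha^2\big(\|\chi u\|^2+1\big)\,.\]
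So the $H^1$ norm of $u$ on $\{t>\delta/2\}$ is $\Oh(e^{-c\alpha})$. By the trace inequality and Weyl's law, there are $\Oh(\alpha^d)$ such eigenfunctions. Cutting them off gives $E_n^{\rm D}\leq E_n^{\rm N}+\Oh(e^{-c\alpha})$, with a smaller $c$.

Finally, by \eqref{eq.conj}, the other components of $\mathcal V$ have no spectrum below $-\alpha^2-\alpha\kappa_*+c\alpha$ when $\delta$ is small.
\end{proof}

Write the positive ground state on the component adjacent to $\Gamma$ as $e^{-\alpha t}f$, and its energy as $E_1^\delta=-\alpha^2-\alpha k$. By \eqref{eq.conj}, $|k|\leq\max|\kappa_t|$. The function $f$ is smooth and positive on $\Gamma\times[0,\delta]$, and
\begin{equation}\label{eq.f}
\partial_t^2f-(2\alpha+\kappa_t)\partial_tf+\Delta_tf+\alpha(\kappa_t-k)f=0\,,\qquad\partial_tf|_{t=0}=\partial_tf|_{t=\delta}=0\,.
\end{equation}
We set $\phi=f(\cdot,0)$. By uniqueness, $\phi$ is invariant under the isometries of $\Omega$.

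\section{Pointwise estimates of the ground state}\label{s.harnack}

In this section the constants are independent of $\delta$, but the estimates hold only for $\alpha$ large depending on $\delta$ and on the number of derivatives. We let
\[M(s,R)=\max\{f(s',t):\dist(s,s')\leq R\hbar,\ 0\leq t\leq\delta\}\,.\]

\subsection{Local estimates}
\begin{lemma}\label{l.local}
For all $l,j\geq0$ we have $|\nabla^l\partial_t^jf(s,t)|\leq C_{l,j}\hbar^{-l}M(s,1)$, for $t\in[0,\delta]$ if $j\leq1$, and for $t\in[0,\delta/2]$ if $j\geq2$.
\end{lemma}
\begin{proof}
We may assume that $M(s,1)=1$. In the coordinates $s'=\exp_s(\hbar y)$, $t=\hbar z$, with $|y|\leq1$, equation \eqref{eq.f} reads $\mathcal Bf=(k-\kappa_t)f$, where
\[\mathcal B=\partial_z^2-(2\hbar^{-1}+\hbar\kappa_t)\partial_z+a^{ij}\partial_{y_i}\partial_{y_j}+\hbar b^i\partial_{y_i}\,.\]
The matrix $(a^{ij})$ is uniformly elliptic, and $a^{ij}$, $b^i$, $\kappa_t$ have bounded derivatives in $(y,t)$. The only large term, $2\hbar^{-1}\partial_z$, commutes with $\partial_y$ and with the functions of $y$.

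\emph{Tangential derivatives.} We use Bernstein's method. Let
\[S_l=\sum_{|\gamma|\leq l}(\partial_y^\gamma f)^2\,,\qquad D_l=\sum_{|\gamma|\leq l}|\nabla_{y,z}\partial_y^\gamma f|^2\,.\]
Differentiating the equation gives $|\mathcal B\partial_y^\gamma f|\leq C(1+D_l)^{1/2}$ for $|\gamma|\leq l$. Hence $\mathcal BS_l\geq cD_l-C(1+S_l)$. Moreover $S_0\leq1$ and $S_l\leq1+D_{l-1}$ for $l\geq1$. With $\chi=1-|y|^2$ and $|\nabla_yS_l|\leq2(S_lD_l)^{1/2}$, we obtain
\[\mathcal BS_0\geq cD_0-C\,,\qquad\mathcal B(\chi^{2l}S_l)\geq c\chi^{2l}D_l-C\chi^{2l-2}D_{l-1}-C\quad(l\geq1)\,.\]
Also $\mathcal B|y|^2\geq c$. We can therefore choose successively positive constants $A_l,A_{l-1},\dots,A_0,A_*$ so that
\[F=\sum_{i=0}^lA_i\chi^{2i}S_i+A_*|y|^2\]
satisfies $\mathcal BF>0$. Since $\partial_zF=0$ at both ends of the interval in $z$, a maximum of $F$ with $|y|<1$ would satisfy $\nabla F=0$, $\partial_z^2F\leq0$ and $\nabla_y^2F\leq0$. This contradicts $\mathcal BF>0$. So the maximum is reached on $\{|y|=1\}$, where $F\leq A_0+A_*$. All the $\partial_y^\gamma f$ are thus bounded on $\{y=0\}$.

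\emph{Normal derivatives.} We work on $\{y=0\}$. If $p'-(2\alpha+\kappa_t)p=F$ on $[0,t_1]$, then
\begin{equation}\label{eq.ode}
|p(t)|\leq e^{-\alpha(t_1-t)}|p(t_1)|+\alpha^{-1}\|F\|_\infty\,.
\end{equation}
Apply $\partial_y^\gamma\partial_t^{j-1}$ to \eqref{eq.f}. Then $p=\partial_y^\gamma\partial_t^jf$ solves such an equation. Here $F$ is a combination, with bounded coefficients, of terms $\alpha\,\partial_y^{\gamma'}\partial_t^if$ with $i<j$ and of terms $\partial_y^{\gamma'}\partial_t^jf$ with $|\gamma'|<|\gamma|$.

For $j=1$ we have $p(\delta)=0$, and an induction on $|\gamma|$ gives $p=\Oh(1)$ on $[0,\delta]$. Let $j\geq2$, and assume the bounds for all smaller $j$ on an interval $[0,t_1]$. Applying $\partial_y^\gamma\partial_t^{j-2}$ to \eqref{eq.f} shows that $\partial_y^\gamma\partial_t^jf=\Oh(\alpha)$ there, for every $\gamma$. Hence $F=\Oh(\alpha)$, and \eqref{eq.ode} gives $p=\Oh(1)$ on any fixed shorter interval. We conclude by using the intervals $[0,\frac\delta2(1+\frac1j)]$.
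\end{proof}

\subsection{A uniform Harnack inequality}
\begin{proposition}\label{p.harnack}
If $\delta$ is small enough, then $M(s,1)\leq C\phi(s)$ for all $s\in\Gamma$.
\end{proposition}
\begin{proof}
At $t=0$, equation \eqref{eq.f} reads
\[\hbar^2\Delta_\Gamma\phi+(\kappa-k)\phi=-\hbar^2\partial_t^2f(\cdot,0)\,.\]
By Lemma \ref{l.local}, the right-hand side is $\Oh(\hbar^2M(s,4))$ on $B(s,3\hbar)$. The classical Harnack inequality in the variable $y$ gives $\phi\leq C\phi(s)+C\hbar^2M(s,4)$ on $B(s,2\hbar)$. Over this ball we also have $|\partial_tf|\leq CM(s,4)$. So, when $\hbar^2\leq\delta$,
\begin{equation}\label{eq.almost}
M(s,2)\leq C_0\phi(s)+C_0\delta M(s,4)\,,
\end{equation}
with $C_0\geq1$ independent of $\delta$. We take $\delta\leq1/(4C_0^2)$.

Fix $s_0$, and set $M_0=\phi(s_0)$ and $M_j=M(s_0,2j)$ for $j\geq1$. Taking the maximum of \eqref{eq.almost} over $\dist(s,s_0)\leq2j\hbar$, we get
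\[M_{j+1}\leq C_0M_j+C_0\delta M_{j+2}\,.\]
If $M_{j+2}\leq2C_0M_{j+1}$, it follows that $M_{j+1}\leq2C_0M_j$. Since $\Gamma$ is compact and connected, the sequence $(M_j)$ is eventually constant. A downward induction gives $M_1\leq2C_0M_0$.
\end{proof}

We write $u=\Oh_\phi(\varepsilon)$ if $|\nabla^lu|\leq C_l\,\varepsilon\,\hbar^{-l}\phi$ on $\Gamma$ for every $l$. With $f_j=\partial_t^jf(\cdot,0)$, we have proved that
\begin{equation}\label{eq.apriori}
\phi=\Oh_\phi(1)\,,\qquad f_j=\Oh_\phi(1)\,,\qquad|f/\phi-1|\leq Ct\,.
\end{equation}
Since $f_1=0$, we also have $f/\phi=1+\Oh(t^2)$ on $\Gamma\times[0,\delta]$, with a constant that may depend on $\delta$.

\section{The effective operator}\label{s.exact}

\subsection{The equation of the trace}
Let $B_j=\partial_t^j\big(\Delta_t+\alpha(\kappa_t-k)\big)|_{t=0}$ and $\theta=\kappa_{\max}-k$. Then
\[B_0=\alpha\theta-P^\eff\,,\qquad B_1=2\dv K\nabla-\nabla\kappa\cdot\nabla+\alpha|K|^2\,.\]
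We evaluate \eqref{eq.f} and its first two derivatives in $t$ at $t=0$. By \eqref{eq.apriori},
\begin{equation}\label{eq.jets}
f_2=-B_0\phi\,,\qquad(2\alpha+\kappa)f_2=B_1\phi+f_3\,,\qquad2\alpha f_3=B_2\phi+B_0f_2+\Oh_\phi(1)\,.
\end{equation}
The first identity says that $\phi$ is the ground state of $P^\eff+W$, with eigenvalue $\alpha\theta$, where $W=-f_2/\phi=\Oh(1)$. The second one gives
\begin{equation}\label{eq.W}
W=-\frac{B_1\phi}{2\alpha\phi}+\Oh(\alpha^{-1})\,.
\end{equation}
Therefore $(P-\alpha\theta)\phi+\frac1{2\alpha}\nabla\kappa\cdot\nabla\phi=\Oh(\alpha^{-1})\phi$. We remove the first order term by setting $\tilde\phi=e^{-\kappa/(4\alpha)}\phi$, which satisfies $(P-\alpha\theta)\tilde\phi=\Oh(\alpha^{-1})\tilde\phi$. Thus $\tilde\phi$ is the ground state of $P+r$, with eigenvalue $\alpha\theta$, where
\begin{equation}\label{eq.r}
r:=\alpha\theta-P\tilde\phi/\tilde\phi=\Oh(\alpha^{-1})\,.
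\end{equation}
Both $W$ and $r$ are smooth and invariant under the isometries of $\Omega$.

\subsection{Proof of Theorem \ref{th.main}}
Let $dm$ be the probability measure on $[0,\delta]$ proportional to $e^{-2\alpha t}dt$, and set $w=Jf^2/\tilde\phi^2$ and $\mathsf A=w(1-tK)^{-2}$. By the ground state representation, $E_n^\delta-E_1^\delta$ is the $n$-th min-max value of $\mathfrak a/\mathfrak b$, where
\[\mathfrak a(\xi)=\iint\big(w(\partial_t\xi)^2+\langle\mathsf A\nabla\xi,\nabla\xi\rangle\big)\tilde\phi^2\,dm\,ds\,,\qquad\mathfrak b(\xi)=\iint w\,\xi^2\tilde\phi^2\,dm\,ds\,.\]
Section \ref{s.harnack} gives $w=1+\kappa(\frac1{2\alpha}-t)+\Oh(t^2+\alpha^{-2})$, whence
\[\int w\,dm=1+\Oh(\alpha^{-2})\,,\qquad\int\mathsf A\,dm=1+\alpha^{-1}K+\Oh(\alpha^{-2})\,.\]
It also gives $|w-1|+|\mathsf A-1|\leq C(t+\alpha^{-1})$ with $C$ independent of $\delta$. We now fix $\delta$ so small that this quantity is at most $\eta:=\epsilon_0/4$.

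Let $\mathfrak a_0$ and $\mathfrak b_0$ be the numerator and the denominator of \eqref{eq.gs} for $P+r$. Using test functions independent of $t$, we get
\[E_n^\delta-E_1^\delta\leq(1+C\alpha^{-2})\gap_n(P+r)\,.\]
For the lower bound we separate the transverse ground mode, in the spirit of \cite{PP,HKR}. Write $\xi=\xi_0(s)+\xi_1$ with $\int\xi_1\,dm=0$, and let $\|\cdot\|$ be the norm of $L^2(\tilde\phi^2dm\,ds)$. In the cross terms we may replace $\mathsf A$ by $\mathsf A-1$ and $w$ by $w-1$. They are thus bounded by $C\alpha^{-1}\|\nabla\xi_0\|\|\nabla\xi_1\|$ and $C\alpha^{-1}\|\xi_0\|\|\xi_1\|$ respectively. The first positive Neumann eigenvalue of $-\partial_t^2+2\alpha\partial_t$ on $[0,\delta]$ is $\alpha^2+\pi^2/\delta^2$, so that $\|\partial_t\xi_1\|\geq\alpha\|\xi_1\|$. By Young's inequality,
\begin{align*}
\mathfrak a(\xi)&\geq(1-C\alpha^{-2})\mathfrak a_0(\xi_0)+(1-\eta)\alpha^2\|\xi_1\|^2\,,\\
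\mathfrak b(\xi)&\leq(1+C\alpha^{-2})\mathfrak b_0(\xi_0)+(1+2\eta)\|\xi_1\|^2\,.
\end{align*}
The min-max principle yields
\[E_n^\delta-E_1^\delta\geq\min\big\{(1-C\alpha^{-2})\gap_n(P+r),\ (1-3\eta)\alpha^2\big\}\,.\]
For $n\in\mathcal N_h$ the left-hand side is at most $(1-4\eta)\alpha^2+C\alpha$, so the minimum is given by the first term. By \eqref{eq.lowgap}, the error in Lemma \ref{l.tube} is negligible compared with $\alpha^{-2}\gap_n(P+r)$. Hence
\begin{equation}\label{eq.main}
E_n-E_1=\big(1+\Oh(\alpha^{-2})\big)\gap_n(P+r)\,.
\end{equation}
The theorem follows with $r_h=h^2(r+E_1-E_1^\delta)$.\qed

\smallskip
We record a consequence of \eqref{eq.main} and \eqref{eq.gs}. If $P^\eff+U$ has a ground state of the form $(1+\Oh(\alpha^{-1}))\phi$, as is the case for $U=W$, then
\begin{equation}\label{eq.main2}
E_n-E_1=\big(1+\Oh(\alpha^{-1})\big)\gap_n(P^\eff+U)\,,\qquad n\in\mathcal N_h\,.
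\end{equation}

\section{Stability under invariant perturbations}\label{s.stab}

\subsection{A bound on the reduced resolvent}
Let $Q$ be as in \eqref{eq.Q}, with $V$ invariant under $G$. Let $\psi$ be its positive normalized ground state, $\langle u\rangle=\int u\psi^2$, and
\[\mathcal G=\psi^{-1}(Q-\lambda)\psi=-\psi^{-2}\dv(\psi^2A\nabla\,\cdot\,)\,.\]
The semigroup $e^{-\tau\mathcal G}$ is positive and preserves the constants, so it is a contraction of $L^\infty$. Let $0=g_1<g_2\leq\dots$ be the eigenvalues of $\mathcal G$ on the invariant functions.

Choose $\tau_0\in[\alpha^{-1},1]$ such that $V-\lambda\geq-C/\tau_0$; the value $\tau_0=\alpha^{-1}$ is always allowed. The standard bound $\|e^{\tau\dv A\nabla}\|_{L^2\to L^\infty}\leq C\tau^{-(d-1)/4}$ for $\tau\leq1$ (see \cite{Da}) implies that
\[\|e^{-\tau_0(Q-\lambda)}\|_{L^2\to L^\infty}\leq\Lambda:=C_1\tau_0^{-(d-1)/4}\,.\]
In particular $\psi\leq\Lambda$. We set $\ell=1+\log(\Lambda/\psi)$. By \eqref{eq.grad}, $1\leq\ell\leq C/\hbar$.

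The next lemma is analogous to the perturbation bounds for stationary measures of Markov chains, see for instance \cite{Hu}.

\begin{lemma}\label{l.res}
Let $N\geq2$. If $u$ is invariant and $\langle u\rangle=0$, the solution of $\mathcal G\zeta=u$, $\langle\zeta\rangle=0$, satisfies pointwise
\[|\zeta|\leq C_N\|u\|_\infty\big(\tau_0+1/g_2+\ell/g_N\big)\,.\]
\end{lemma}
\begin{proof}
Suppose first that $u$ is orthogonal to the first $N-1$ invariant eigenfunctions. Then $|e^{-\tau\mathcal G}u|\leq\|u\|_\infty$ for all $\tau\geq0$, and
\[|e^{-\tau\mathcal G}u|\leq\psi^{-1}\Lambda e^{-g_N(\tau-\tau_0)}\|u\|_\infty\leq e^{\ell-g_N(\tau-\tau_0)}\|u\|_\infty\qquad(\tau\geq\tau_0)\,.\]
Integrating in $\tau$ gives $|\zeta|\leq\|u\|_\infty(\tau_0+(\ell+1)/g_N)$. In general, let
\[T=\prod_{j=2}^{N-1}\frac{e^{-\mathcal G/g_j}-e^{-1}}{1-e^{-1}}=\sum_ic_ie^{-\sigma_i\mathcal G}\,.\]
Here $\sum c_i=1$, $\sum|c_i|\leq C_N$ and $0\leq\sigma_i\leq N/g_2$. The first case applies to $Tu$, and it remains to observe that $u-Tu=\mathcal G\sum_ic_i\int_0^{\sigma_i}e^{-\tau\mathcal G}u\,d\tau$.
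\end{proof}

Now let $U$ be smooth, invariant and $\Oh(1)$, and apply the above notation to $Q+\beta U$, $\beta\in[0,1]$. Differentiating the eigenvalue equation and the normalization, we see that $\zeta=\partial_\beta\log\psi$ solves
\begin{equation}\label{eq.zeta}
\mathcal G\zeta=\langle U\rangle-U\,,\qquad\langle\zeta\rangle=0\,.
\end{equation}
By \eqref{eq.gs}, for all $n\geq2$,
\begin{equation}\label{eq.ratio}
\Big|\log\frac{\gap_n(Q+U)}{\gap_n(Q)}\Big|\leq4\sup_\beta\|\zeta\|_\infty\,.
\end{equation}

\subsection{Proof of Theorem \ref{th.nonres}}
Take $Q=P$, $U=r$ and $\tau_0=\alpha^{-1}$. (If only the constants are invariant, then $\zeta=0$.) Along the path, $g_j$ differs from $h^{-2}\mathsf g_j$ by $\Oh(\alpha^{-1})$. Since $\varepsilon_h\to0$, we have $g_j\geq\frac12h^{-2}\mathsf g_j$ for $j\geq2$. Lemma \ref{l.res} and \eqref{eq.r} give
\[\|\zeta\|_\infty\leq C\alpha^{-1}\big(\alpha^{-1}+1/g_2+\alpha^{1/2}/g_N\big)\leq C\varepsilon_h\,.\]
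We conclude with \eqref{eq.ratio} and \eqref{eq.main}.\qed

\subsection{Proof of Theorem \ref{th.points}}
Take $Q=P^\eff$, $U=W$, and for $G$ the group of isometries of $\Omega$. Set
\[\rho=\alpha^{-1/(m+2)}\,,\qquad X=1+\dist(\cdot,Z)/\rho\,.\]
Since $\rho^2=h^{1/(m+2)}$, by \eqref{eq.main2} and \eqref{eq.ratio} it suffices to prove that $\|\zeta\|_\infty\leq C\rho^2$, uniformly in $\beta$.

\emph{Near the wells.} At a point of $Z$, the Taylor polynomial $v_m$ of degree $m$ of $v$ is homogeneous and positive definite. Localize with an invariant partition of unity and rescale by $\rho$, as in \cite{Si1}. The limiting operator at each well is $-\Delta+v_m$, whose lowest eigenvalue is simple. An invariant function is determined near $Z$ by its values near one well. Therefore
\[\lambda=\Oh(\rho^{-2})\,,\qquad g_2\geq c\rho^{-2}\,,\]
and the bounded term $\beta W$ does not affect these bounds. We take $\tau_0=\rho^2$.

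From $\alpha\langle v\rangle\leq C\rho^{-2}$ we get $\langle X^m\rangle\leq C$. By transitivity, $\psi\geq c\rho^{-(d-1)/2}$, that is $\ell\leq C$, at some point within distance $C\rho$ of each well. By \eqref{eq.grad},
\begin{equation}\label{eq.ell}
|\nabla\ell|\leq C\rho^{-1}X^{m/2}\,,\qquad\text{hence}\qquad\ell\leq CX^{1+m/2}\,.
\end{equation}
Fix $X_0$ so large that the potential $V=\alpha v+\beta W$ satisfies $V-\lambda\geq c\rho^{-2}X^m$ on $O=\{X>X_0\}$. Lemma \ref{l.res} with $N=2$ gives $|\zeta|\leq C\rho^2$ on $\Gamma\setminus O$.

\emph{Away from the wells.} We have $\mathcal G\ell=V-\lambda+|\nabla\ell|^2$. For every concave increasing function $F$, it follows that
\[\mathcal G(F(\ell))\geq c\rho^{-2}X^mF'(\ell)\qquad\text{on }O\,.\]
If $m>2$, take $F(\ell)=-\ell^{-(m-2)/(m+2)}$. This function is bounded, and $\mathcal G(F(\ell))\geq c\rho^{-2}$ on $O$ by \eqref{eq.ell}. For $C'$ large, \eqref{eq.zeta} gives $\mathcal G(\pm\zeta-C'\rho^2F(\ell))<0$ on $O$. These two functions therefore reach their maximum outside $O$, and $\|\zeta\|_\infty\leq C\rho^2$.

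If $m=2$, we need more information on $W$. Here $\hbar=\rho^2$. For $\beta=1$, \eqref{eq.ell} gives $|\nabla\phi|\leq C\hbar^{-1}(\rho X)\phi$, while $|\nabla^3\phi|\leq C\hbar^{-3}\phi$ by \eqref{eq.apriori}. Interpolating on balls of radius $c\hbar(\rho X)^{1/2}$, we get $|\nabla^2\phi|\leq C\hbar^{-2}(\rho X)^{1/2}\phi$. By \eqref{eq.W}, $W=-\frac12|K|^2+\Oh((\rho X)^{1/2})$. As $|K|^2$ is constant on $Z$ and $\langle X\rangle\leq C$, we obtain
\[|W-\langle W\rangle|\leq C(\rho X)^{1/2}\,.\]
On the other hand, $\mathcal G(\ell^{1/4})\geq c\rho^{-2}X^{1/2}$ on $O$. So $\pm\zeta-C'\rho^{5/2}\ell^{1/4}$ reach their maximum outside $O$. Since $\ell\leq C\rho^{-2}$, we again have $\|\zeta\|_\infty\leq C\rho^2$.\qed

\section{Planar domains}\label{s.plane}

From now on $d=2$, primes denote derivatives in $s$, and $\lambda=\lambda_1(P^\eff)$. Since $v\geq0$ is smooth, $|v'|\leq C\sqrt v$. Since $v$ vanishes somewhere, $0\leq\lambda\leq C/\hbar$.

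\subsection{A more precise potential}
The following lemma does not use any symmetry.

\begin{lemma}\label{l.U}
The function $\hat\phi=e^{-v/(4\alpha)}\phi$ is the ground state of $P^\eff+U$, where $U$ is smooth, invariant under the isometries of $\Omega$, and
\begin{equation}\label{eq.U}
U=\frac12\Big(v-\frac\lambda\alpha\Big)^2-\frac{v''}{4\alpha}+\frac{R(v)}\alpha+\Oh\Big(\frac{1+\sqrt{\alpha v}}{\alpha^2}\Big)\,.
\end{equation}
Here $R$ is a polynomial of degree at most $3$ with $R(0)=0$, whose coefficients depend on $\alpha$ and are bounded. In particular, \eqref{eq.main2} holds for $U$.
\end{lemma}
\begin{proof}
Let $w=k-\kappa=v-\theta$ and $\sigma=1+\sqrt{\alpha v}$, so that $|v'\phi'|\leq C\sigma\phi$. We have
\[B_0=\partial_s^2-\alpha w\,,\qquad B_1=2\kappa\partial_s^2-v'\partial_s+\alpha\kappa^2\,,\qquad B_2=6\kappa^2\partial_s^2-6\kappa v'\partial_s+2\alpha\kappa^3\,.\]
The first two identities in \eqref{eq.jets} become $\phi''=\alpha w\phi-f_2$ and
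\begin{equation}\label{eq.f2}
(2\alpha+3\kappa)f_2=\alpha(k^2-w^2)\phi-v'\phi'+f_3\,.
\end{equation}
Thus $f_2=\frac12(k^2-w^2)\phi-\frac1{2\alpha}v'\phi'+\Oh_\phi(\alpha^{-1})$. We apply $B_0$ to this expression, using $B_0\phi=-f_2$ and $B_0\phi'=\alpha v'\phi-f_2'$, and find $B_0f_2=\Oh(\sigma)\phi$. The third identity in \eqref{eq.jets} then gives
\[f_3=\big(3\kappa^2w+\kappa^3+\Oh(\sigma/\alpha)\big)\phi\,.\]
Returning to \eqref{eq.f2}, we obtain
\[\phi''-\frac{v'\phi'}{2\alpha}=\Big(\alpha w+\frac{w^2-k^2}2+\frac{3\kappa(k^2-w^2)-6\kappa^2w-2\kappa^3}{4\alpha}+\Oh\Big(\frac\sigma{\alpha^2}\Big)\Big)\phi\,.\]
Hence $\hat\phi''/\hat\phi$ equals the same bracket minus $v''/(4\alpha)$. Finally, $\alpha\theta=\lambda_1(P^\eff+W)=\lambda+\Oh(1)$. Replacing $w^2$ by $(v-\lambda/\alpha)^2$ only modifies $R$ and adds a constant, and constants can be discarded.
\end{proof}

\subsection{The splitting in terms of the ground state}
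\begin{lemma}\label{l.cap}
Assume that $v$ is even and satisfies Assumption \ref{ass.2} i). Let $U_0=\Oh(1)$ be smooth and even, and let $\psi$ be the positive ground state of $P^\eff+U_0$, normalized in $L^2(0,L)$. Then
\begin{equation}\label{eq.agmon}
-\hbar\log\psi(s)\longrightarrow\Big|\int_a^s\sqrt v\,\Big|\qquad\text{uniformly on }[0,L]\,.
\end{equation}
Moreover, with $I_\up=\int_0^a\psi^{-2}$ and $I_\dn=\int_a^L\psi^{-2}$,
\[\gap_2(P^\eff+U_0)=\big(1+\Oh(e^{-c/\hbar})\big)\big(I_\up^{-1}+I_\dn^{-1}\big)\,.\]
\end{lemma}
\begin{proof}
The function $y=\hbar\psi'/\psi$ is bounded, vanishes at $0$ and $L$, and solves $\hbar y'+y^2=v+\Oh(\hbar)$. Comparison for this Riccati equation shows that $y\to\sqrt v$ on $(0,a)$ and $y\to-\sqrt v$ on $(b,L)$. On $[a,b]$, $y\to0$ by \eqref{eq.grad}. Since $\hbar\log\max\psi\to0$, dominated convergence gives \eqref{eq.agmon}.

Let $\mathcal E(\xi)=\int_0^L\xi'^2\psi^2$. By the Cauchy--Schwarz inequality and \eqref{eq.agmon},
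\begin{equation}\label{eq.hardy}
\int_0^L\big(\xi-\xi(a)\big)^2\psi^2\leq\mathcal E(\xi)\int_0^L\psi(s)^2\Big|\int_a^s\psi^{-2}\Big|\,ds\leq e^{o(1/\hbar)}\mathcal E(\xi)\,.
\end{equation}
So the first nonzero even min-max value of \eqref{eq.gs} is at least $e^{-o(1/\hbar)}$. The odd functions are those with $\xi(0)=\xi(L)=0$. Among them, the minimum of $\mathcal E$ for a given $\xi(a)$ is $\xi(a)^2(I_\up^{-1}+I_\dn^{-1})$, and the last factor is $\Oh(e^{-c/\hbar})$. For the function realizing this minimum, and also for the first odd eigenfunction, \eqref{eq.hardy} then shows that $\int_0^L\xi^2\psi^2=(1+\Oh(e^{-c/\hbar}))\xi(a)^2$. The formula follows.
\end{proof}

\subsection{Proof of Theorem \ref{th.plane}}
Let $\psi$ be the ground state of $P^\eff$, normalized in $L^2(0,L)$, and write $p=\psi'/\psi$ and $\langle u\rangle=\int_0^Lu\psi^2$. Let $\Theta(s)=|\int_a^sv^{3/2}|$. We shall prove that, if $\hat\phi$ is normalized in the same way,
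\begin{equation}\label{eq.goal}
\hat\phi=\Big(1-\frac\hbar4\Theta+\Oh(\hbar^2)\Big)\psi\qquad\text{uniformly on }[0,L]\,.
\end{equation}

\emph{Step 1: the shape of $\psi$.} By Assumption \ref{ass.2}, $\{s\in[0,L]:\alpha v\leq\lambda\}$ is an interval that shrinks to $[a,b]$. The function $\psi$ is concave on it and convex outside. Hence $\psi$ increases up to a point $s_*$ of this interval, and decreases afterwards. Comparison with a hyperbolic cosine near $0$, together with \eqref{eq.agmon} and \eqref{eq.grad}, gives
\begin{equation}\label{eq.layer}
c\,e^{cs/\hbar}\leq\psi(s)/\psi(0)\leq e^{Cs/\hbar}\,,\qquad0\leq s\leq\max(a,s_*)\,.
\end{equation}
We work on $[0,s_*]$; the interval $[s_*,L]$ is treated in the same way. Set
\[\mathcal I(u)(s)=\psi(s)^{-2}\int_0^su\psi^2\,,\qquad q=(\alpha v+C_2/\hbar)^{1/2}\,.\]
We have $|q'|\leq C/\hbar$, and we fix $C_2$ so large that $|q'|\leq q^2/2$. Since $q^2\psi^2\leq(\psi\psi')'+C\hbar^{-1}\psi^2$ and $\psi$ increases,
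\begin{equation}\label{eq.Iq2}
\mathcal I(q^2)\leq C/\hbar\,.
\end{equation}
For $s'\leq s$ and a small $\eta>0$, we bound $(\psi(s')/\psi(s))^2$ by $(\psi(s')/\psi(s))^\eta$ and use \eqref{eq.layer}. This gives
\begin{equation}\label{eq.Iexp}
\mathcal I(e^{-c\,\cdot/\hbar})(s)\leq C\hbar\,e^{-c's/\hbar}\,.
\end{equation}

\emph{Step 2: computation of $\mathcal I(q^4)$.} Since $p'+p^2=\alpha v-\lambda$, the function $y=q(p-q)$ satisfies
\[y'+(p+q-q'/q)\,y=\Oh(q/\hbar)\,.\]
The coefficient of $y$ is at least $q/2$. Also $\int_0^sq\geq cs/\hbar$, because $v(0)>0$. Hence $|y|\leq C\hbar^{-1}+C\hbar^{-2}e^{-cs/\hbar}$. We integrate the identity
\[(q^3\psi^2)'=(2q^4+2q^2y+3q^2q')\psi^2\]
and use \eqref{eq.layer}--\eqref{eq.Iexp}. As $q^3=\hbar^{-3}v^{3/2}+\Oh(\hbar^{-2})$, we get
\begin{equation}\label{eq.Iq4}
2\,\mathcal I(q^4)=\hbar^{-3}v^{3/2}+\Oh\big(\hbar^{-2}+\hbar^{-3}e^{-cs/\hbar}\big)\,.
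\end{equation}

\emph{Step 3: the ratio of the ground states.} Testing the equation of $\psi$ against $\psi$ and $v\psi$ gives $\alpha\langle v\rangle\leq\lambda$ and $\alpha\langle v^2\rangle\leq\lambda\langle v\rangle+\frac12\langle v''\rangle\leq C$. By \eqref{eq.U}, $-C\hbar^2\leq U\leq C(v^2+\hbar^2)$. So $\omega:=\lambda_1(P^\eff+U)-\lambda$ is $\Oh(\hbar^2)$, and
\[U-\omega=\tfrac12\hbar^4q^4+\Oh(\hbar^3q^2)=\Oh(\hbar^2q^2)\,.\]
Let $z$ be the multiple of $\hat\phi/\psi$ with maximum $1$. It solves $(\psi^2z')'=(U-\omega)z\psi^2$ with $z'(0)=0$, that is, $z'=\mathcal I((U-\omega)z)$. By \eqref{eq.Iq2} and its analogue on $[s_*,L]$, we have $z'=\Oh(\hbar)$, and thus $z=1+\Oh(\hbar)$. Inserting this in the same identity and using \eqref{eq.Iq4}, we find
\[z'=\tfrac14\hbar\,v^{3/2}+\Oh\big(\hbar^2+\hbar e^{-cs/\hbar}\big)\qquad\text{on }[0,s_*]\,.\]
Between $a$ and $s_*$ we have $v=\Oh(\hbar)$. Consequently $z=z(s_*)-\frac\hbar4\Theta+\Oh(\hbar^2)$ on $[0,s_*]$, and likewise on $[s_*,L]$. Assumption \ref{ass.2} implies $\Theta\leq Cv$, so $\langle\Theta\rangle=\Oh(\hbar)$. Normalizing, we obtain \eqref{eq.goal}.

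\emph{Step 4: conclusion.} The estimate for $n\in\mathcal N_h$ follows from \eqref{eq.goal}, \eqref{eq.gs} and \eqref{eq.main2}. By \eqref{eq.layer}, the probability measure $I_\up^{-1}\psi^{-2}ds$ on $[0,a]$ has mean $\Oh(\hbar)$. As $\Theta(0)=\mathsf T_\up/2$, replacing $\psi$ by $\hat\phi$ multiplies $I_\up^{-1}$ by $1-\frac\hbar4\mathsf T_\up+\Oh(\hbar^2)$. In the same way, it multiplies $I_\dn^{-1}$ by $1-\frac\hbar4\mathsf T_\dn+\Oh(\hbar^2)$. Since $\mathsf p_h=I_\up^{-1}/(I_\up^{-1}+I_\dn^{-1})$, Lemma \ref{l.cap} and \eqref{eq.main2} give the expansion. The last assertion follows from \eqref{eq.agmon}.\qed

\section{Two counterexamples}\label{s.counter}

\subsection{Construction of the domains}
A smooth positive function $\varrho$ of the normal angle $\vartheta$ is the radius of curvature of a strictly convex closed curve if and only if $\int_0^{2\pi}\varrho e^{i\vartheta}d\vartheta=0$. Suppose that two germs of $v\geq0$ with isolated zeros are given. Through $\kappa=1-v$ and $d\vartheta=\kappa\,ds$, they define germs of $\varrho$, which we place at $\vartheta=\pm\pi/4$. We extend them so that $\varrho>1$ elsewhere. The closing condition is then achieved by adding nonnegative bumps near $0$, $\pi$ and $\pm\pi/2$.

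If the germs are mirror images of each other, we can take $\varrho$ even, with $s=0$ at $\vartheta=0$. Adding large symmetric bumps near $\pm\pi/2$ then ensures that $\mathsf S_\up<\mathsf S_\dn$. It therefore suffices to describe $v$ near its zeros.

\subsection{Proof of Theorem \ref{th.counter} i)}
Let $x$ be the arc-length measured from a well. We take $v=x^2$ near the first well. Near the second one we prescribe, by Borel's lemma, the Taylor series
\[v\sim x^2+2x^3+\tfrac{11}3x^4+\sum_{j\geq3}c_jx^{2j}\,.\]
We use the harmonic approximation \cite{HS,Si1}. For the Dirichlet realization of $P^\eff$ near a non-degenerate well, the ground state energy has a complete expansion in powers of $\hbar$. The ground state has an expansion in powers of $\hbar^{1/2}$ in the variable $y=\hbar^{-1/2}x$, valid with polynomial weights. Both expansions are given by formal perturbation theory.

In the variable $y$, $\hbar P^\eff-1=-\partial_y^2+Y$ with $Y=v/\hbar-1$. At the second well,
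\[Y=y^2-1+2\hbar^{1/2}y^3+\tfrac{11}3\hbar y^4+\dots\]
One checks that
\begin{equation}\label{eq.ansatz}
\exp\big(-\tfrac12y^2-\hbar^{1/2}\Phi_1-\hbar\Phi_2\big)\,,\qquad\Phi_1=\tfrac13y^3+y\,,\quad\Phi_2=\tfrac13y^4+\tfrac12y^2\,,
\end{equation}
expanded in powers of $\hbar^{1/2}$, is annihilated by $-\partial_y^2+Y$ up to the order $\hbar$ included. So the coefficient of $\hbar$ in the lowest eigenvalue of $-\partial_y^2+Y$ vanishes. For $j\geq3$, the coefficient of $\hbar^{j-1}$ is a positive multiple of $c_j$ plus a function of the previous $c_i$. We choose the $c_j$ so that all these coefficients vanish. Both one-well energies are then $\hbar^{-1}+\Oh(\hbar^\infty)$. Hence $\lambda=\hbar^{-1}+\Oh(\hbar^\infty)$ and $\gap_2(P^\eff)=\Oh(\hbar^\infty)$.

Let $U$ be as in Lemma \ref{l.U}. Since $U$ is bounded, Agmon estimates show that the first two eigenvalues of $P^\eff+U$ are the two one-well ground state energies, modulo $\Oh(\hbar^\infty)$. Let $\langle\cdot\rangle_i$ be the mean in the unperturbed ground state of the $i$-th well. The one-well gap is of order $\hbar^{-1}\gg\|U\|_\infty$, and $\langle U^2\rangle_i=\Oh(\hbar^4)$. So $U$ shifts the $i$-th energy by $\langle U\rangle_i+\Oh(\hbar^5)$. By \eqref{eq.U},
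\[\langle U\rangle_i=\tfrac14\hbar^2\langle2Y^2-\partial_y^2Y\rangle_i+\tfrac12R'(0)\hbar^3+\Oh(\hbar^{7/2})\,.\]
At the second well, $2Y^2-\partial_y^2Y=F_0+\hbar^{1/2}F_1+\hbar F_2+\dots$, where
\[F_0=2y^4-4y^2\,,\qquad F_1=8y^5-8y^3-12y\,,\qquad F_2=8y^6+\tfrac{44}3y^4(y^2-1)-44y^2\,.\]
At the first well only $F_0$ is present. Let $\mathbb E$ be the mean with respect to $\pi^{-1/2}e^{-y^2}dy$. Then $\mathbb EF_0=-\frac12$. By \eqref{eq.ansatz} and parity, the next term of $\langle2Y^2-\partial_y^2Y\rangle_2$ is $\hbar$ times
\[\mathbb EF_2-2\,\mathbb E(\Phi_1F_1)+2\,\mathbb E\big((F_0+\tfrac12)(\Phi_1^2-\Phi_2)\big)=\tfrac{19}2-25+\tfrac{25}2=-3\,.\]
Therefore $\gap_2(P^\eff+U)=\frac34\hbar^3+\Oh(\hbar^{7/2})$. By \eqref{eq.main2}, $\mu_2(h)-\mu_1(h)\sim\frac34h^2\hbar^3=\frac34h^{11/4}$.\qed

\subsection{Proof of Theorem \ref{th.counter} ii)}
We build pairs of small wells accumulating at the maximum. For a suitable $h_j$, the effective and the true ground states will sit in different wells of the $j$-th pair.

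\emph{The curvature.} Let $x=a-s$ and, for $j$ large,
\[N_j=2^{2^j}\,,\qquad\alpha_j=N_j^{j+4}\,,\qquad h_j=\alpha_j^{-2}\,.\]
We start from the even function of $x$ that equals $N_j^{-j}$ for $N_j^{-2}\leq|x|\leq\frac12N_j^{-1}$. Consecutive values are joined on $\frac12N_j^{-1}\leq|x|\leq N_j^{-1}$ by rescaling a fixed smooth monotone step.

Fix a smooth function $F\geq0$, equal to $1$ outside a compact subset of $(\frac1{10},\frac4{10})$. We require that it vanish only at $X_1=\frac3{10}$ and $X_2=\frac2{10}$, and that $F(X)=i^2(X-X_i)^2$ near $X_i$. Let $\chi_1,\chi_2\geq0$ be cut-off functions with small disjoint supports, with $\chi_i=1$ near $X_i$. For $N_jx\in[\frac1{10},\frac4{10}]$ we modify the function above by setting
\[v(x)=N_j^{-j}\Big(F+\frac2{N_j}\chi_1+\frac1{N_j}\Big(1+\frac{N_j^3}{8\alpha_j^2}\Big)\chi_2\Big)(N_jx)\,.\]
On $N_j^{-2}\leq|x|\leq N_j^{-1}$, the $l$-th derivative of $v$ is $\Oh(N_j^{l-(j-1)/2})$. So $v$ is smooth, with an isolated flat zero at $x=0$. We complete this germ to a symmetric domain with $\mathsf S_\up<\mathsf S_\dn$.

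\emph{The two ground states.} Take $\alpha=\alpha_j$ and $N=N_j$, and note that $e^{-cN}=\Oh(\alpha^{-\infty})$. We work on $(0,L)$ with Neumann conditions. Let $x_i=X_i/N$ and $I_i=\{|x-x_i|\leq\eta/N\}$, with $\eta$ small and fixed. Then
\[\alpha v=N^6(x-x_1)^2+2N^3\ \text{ on }I_1\,,\qquad\alpha v=4N^6(x-x_2)^2+N^3+\frac{N^6}{8\alpha^2}\ \text{ on }I_2\,.\]
Outside $I_1\cup I_2$ we have $\alpha v\geq cN^4$, except on the interval $|x|\leq N^{-2}$. By the Poincar\'e inequality on $|x|\leq2N^{-2}$, the Neumann realization of $P^\eff$ on the complement of $I_1\cup I_2$ is bounded below by $cN^4$.

The Neumann ground states on $I_1$ and $I_2$, once cut off, are quasimodes with error $\Oh(e^{-cN})$. By Neumann bracketing, the third eigenvalue on $(0,L)$ is at least $(3+c)N^3$. So the first two eigenvalues are, modulo $\Oh(e^{-cN})$, the two one-well energies
\[e_1=3N^3\,,\qquad e_2=3N^3+\tfrac18N^6\alpha^{-2}\,.\]
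The same reasoning applies to $P^\eff+U$, since $U$ is bounded. On $I_i$ we have $U=\Oh(N^8\alpha^{-2})$, so the second order correction is $\Oh(N^{13}\alpha^{-4})$. For a harmonic oscillator of frequency $iN^3$, formula \eqref{eq.U} shows that $e_i$ is shifted by
\[\frac1{4\alpha^2}\Big(\frac32-2\Big)(iN^3)^2+\Oh(N^3\alpha^{-2})=-\frac{i^2N^6}{8\alpha^2}+\Oh(N^3\alpha^{-2})\,.\]
Thus the first well is the lower one for $P^\eff$, and the second well is the lower one for $P^\eff+U$. In both cases the difference of the energies exceeds $\alpha^{-2}$. By the spectral theorem, the normalized ground state $\psi$ of $P^\eff$ is within $\Oh(e^{-cN})$, in $L^2$, of the Gaussian centered at $x_1$, whereas the normalized $\hat\phi$ satisfies $\|\hat\phi\|_{L^2(I_1)}=\Oh(e^{-cN})$.

\emph{The splittings.} Let $s_l=a-x_1-lN^{-3/2}$. On $[0,s_2]$ we have $\alpha v\geq6N^3$, so $\psi$ and $\hat\phi$ are increasing there. Considering the mass of $\psi$ on $[s_4,s_3]$ and that of $\hat\phi$ on $[s_3,s_2]$, we get $\hat\phi(s_3)/\psi(s_3)=\Oh(e^{-cN})$. The function $y=(\log(\hat\phi/\psi))'$ vanishes at $0$ and solves
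\[y'+\big(\psi'/\psi+\hat\phi'/\hat\phi\big)y=\Oh(1)\,,\]
where the coefficient of $y$ is nonnegative on $[0,s_3]$. Hence $y=\Oh(1)$ and $\hat\phi/\psi=\Oh(e^{-cN})$ on $[0,s_3]$. Since $\mathsf S_\up<\mathsf S_\dn$, Lemma \ref{l.cap} and \eqref{eq.main2} give
\[\frac{\mu_2(h_j)-\mu_1(h_j)}{\gap_2(\mathcal M^\eff_{h_j})}\sim\frac{\int_0^{a/2}\psi^{-2}}{\int_0^{a/2}\hat\phi^{-2}}=\Oh(e^{-cN_j})=\Oh(h_j^\infty)\,.\]
This completes the proof.\qed

\end{document}
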